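\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\inte}{\operatorname{int}}

\title[Approximation on closed sets]
{Approximation on closed sets in $\C^n$ and in Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Oka-Weil theorem and its converse are extended to arbitrary closed subsets
of a Stein manifold. In particular, we characterize the closed sets of uniform
Runge approximation on every open Riemann surface, and we obtain Arakelian's
theorem for unbounded strongly convex domains in $\C^n$.
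\end{abstract}

\maketitle\noindent
{\bf AMS subject classification numbers.} Primary: 32E30. Secondary: 30E10, 32E20.\\
{\bf Key words:} Uniform approximation, tangential approximation, Arakelian's theorem.

\section{Introduction}

A classical theorem of Norair Arakelian \cite{Ar} describes the closed sets
$E\subset\C$ with the following property: for every function $f$ continuous on
$E$ and holomorphic in its interior, and every $\epsilon>0$, some entire
function $g$ satisfies
$$|f(z)-g(z)|<\epsilon \quad\mbox{for all } z\in E.$$
They are the sets whose complement in the Riemann sphere is connected and
locally connected. On an open Riemann surface, Paul Gauthier and Walter
Hengartner \cite{GH} found that this condition is still necessary but no longer
sufficient. Stephen Scheinberg \cite{S2} proved that it suffices in finite
genus, and that no topological condition can settle the general case.

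In several variables, attention has gone mostly to sets without interior.
Scheinberg \cite{S1} treated $\R^n$, Herbert Alexander \cite{Al} treated smooth
arcs going to infinity, and Gauthier and Zeron \cite{GZ} treated dendrites of
locally finite length and sets of zero area with bounded hulls. For totally
real sets and stratified totally real sets, necessary and sufficient conditions
are due to Manne, {\O}vrelid and Wold \cite{MOW} and to Magnusson and Wold
\cite{MW}; see \cite{AG} for recent examples. As far as we know, no
characterization has been available for general closed sets, either in $\C^n$
or on Riemann surfaces. The surveys \cite{BG} and \cite{FFW} describe the two
subjects.

Here we give such a characterization, in any Stein manifold, for the
approximation of functions holomorphic in a neighbourhood of a closed set $E$.
The condition is that the entire functions {\em bounded on $E$} satisfy,
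outside $E$, the three axioms which define a Stein manifold (Theorem~1). On a
Riemann surface this reduces to Arakelian's condition together with a
separation property for pairs of points (Theorem~2). For convex sets with
interior in $\C^n$, it reduces to Arakelian's condition alone (Theorem~3).
Passing to functions which are merely continuous up to the boundary is a
problem of Mergelyan type, already difficult for compact sets in $\C^n$. We
carry out that step only for strongly convex sets.

Throughout, $X$ is a connected Stein manifold of dimension $n$. A function
holomorphic on all of $X$ is called {\em entire}, a relatively compact subset of
$X$ is called {\em bounded}, and $\|f\|_S=\sup_S|f|$. For a closed set $E$, we
write $\mathcal{C}(E)$ for the continuous functions on $E$, $A(E)$ for those
which are holomorphic in the interior, $\Oh(E)$ for the functions holomorphic
in some neighbourhood of $E$, and
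$$\B(E)=\{g\in\Oh(X):\|g\|_E<\infty\}.$$
The holomorphically convex hull of a compact set $K$ is $\widehat K$. A closed
set $F$ has two natural hulls:
$$\widehat F=\bigcup_{K\subset F\ \mathrm{compact}}\widehat K,\qquad
\widetilde F=\{x:|g(x)|\le\|g\|_F\mbox{ for all }g\in\Oh(X)\}.$$
Clearly $\widehat F\subset\widetilde F$. We say that $E$ satisfies
{\em Arakelian's condition} if $\widehat E=E$ and $\widehat{K\cup E}\setminus E$
is bounded for every compact set $K$. Such sets are also said to be convex with
bounded exhaustion hulls; they appear in \cite[Proposition~5]{GZ} and
\cite{MOW}. On a Riemann surface, $\widehat F$ is the union of $F$ and the
bounded components of $X\setminus F$. There Arakelian's condition means that
the complement of $E$ in the one-point compactification of $X$ is connected and
locally connected (see \cite{RR} and \cite{FFW}).

We use freely the basic theory of Stein manifolds \cite{Ho}: the embedding
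theorem, the Oka-Weil theorem, Cartan's Theorems A and B, and the equality of
the holomorphic and plurisubharmonic hulls of a compact set. We also use that
$\{\psi<1\}$ is Stein when $\psi$ is continuous and plurisubharmonic on $X$.

\section{The Oka-Weil theorem for closed sets}

Kiyoshi Oka and Andr\'e Weil showed that a function holomorphic near a
holomorphically convex compact set is a uniform limit there of entire
functions. Conversely, a compact set with this property is holomorphically
convex, provided it has a fundamental system of Stein neighbourhoods. A sphere
in $\C^2$ shows that the proviso is needed. The following theorem extends both
statements to closed sets.

\begin{theorem}
For a closed subset $E$ of a Stein manifold $X$, the following are equivalent.
\begin{description}
\item[A] $E$ has a fundamental system of Stein neighbourhoods, and each
function in $\Oh(E)$ is a uniform limit on $E$ of entire functions.
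\item[B] The algebra $\B(E)$ satisfies the Stein axioms outside $E$:
\begin{enumerate}
\item[(i)] $\widetilde E=E$, and $\widetilde{K\cup E}\setminus E$ is bounded
for every compact set $K$;
\item[(ii)] $\B(E)$ separates the points of $X\setminus E$;
\item[(iii)] $\B(E)$ contains local coordinates at each point of
$X\setminus E$.
\end{enumerate}
\item[C] On any closed discrete subset of $X$ which misses $E$, arbitrary values
and first derivatives can be interpolated by an entire function $b$ with
$\|b\|_E\le1$.
\end{description}
If these hold, then $\widetilde{K\cup E}=\widehat{K\cup E}$ for every compact
set $K$, and $E$ satisfies Arakelian's condition.
\end{theorem}

The proof rests on three lemmas. The first is a gluing argument of a standard
kind; compare \cite{MOW}.

\begin{lemma}
Let $F$ be a closed set such that $\widehat{L\cup F}\setminus F$ is bounded for
every compact set $L$, and let $T$ be a closed set which misses $\widehat F$.
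Then there is a continuous plurisubharmonic function $\psi\ge0$ on $X$ with
$\psi=0$ on $F$ and $\psi\ge1$ on $T$.
\end{lemma}

\begin{proof}
Suppose a compact set $S$ misses the hull of a compact set $Y$. Then a function
of the form $c\max(0,\log|Q_1|,\ldots,\log|Q_r|)$, with $Q_i$ entire, vanishes
near $Y$ and is as large as we please on $S$.

Put $L_{-1}=L_0=\emptyset$ and exhaust $X$ by compact sets $L_j$ such that
$$L_j\cup\big(\widehat{L_j\cup F}\setminus F\big)\subset\inte L_{j+1}
\qquad(j\ge0).$$
For $j\ge1$, let $N_j\subset L_{j+2}\setminus L_j$ be a compact neighbourhood
of $\partial L_{j+1}$. We choose functions $\psi_0,\psi_1,\ldots$ of the above
form, one after another, so that $\psi_j$ vanishes near
$L_{j-1}\cup(F\cap L_{j+3})$ and
$$\psi_j\ge1\mbox{ on }T\cap(L_{j+1}\setminus\inte L_j),\qquad
\psi_j\ge\psi_{j-1}\mbox{ on }N_j\mbox{ if }j\ge1.$$
For $j=0$ this is possible because $T$ misses $\widehat F$. For $j\ge1$, the
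compact sets $T\cap(L_{j+1}\setminus\inte L_j)$ and
$N_j\cap\operatorname{supp}\psi_{j-1}$ miss $F\cup\inte L_j$. Hence they miss
$\widehat{L_{j-1}\cup F}$, and the choice is again possible.

Define $\psi(z)=\max\{\psi_j(z):z\in\inte L_{j+2}\}$. Locally only finitely
many terms are non-zero. Near $\partial L_{j+2}$, where $\psi_j$ is dropped, it
is dominated by $\psi_{j+1}$. So $\psi$ is continuous and plurisubharmonic, and
it has the required values on $F$ and $T$.
\end{proof}

The next lemma is the main step. It takes the place of Alice Roth's fusion
lemma \cite{Ro}. In the plane, fusion is obtained by cutting across $E$ and
applying the Cauchy transform, which is bounded at infinity. In general no such
kernel exists, and we cut along a collar {\em around} $E$ instead. There the
bounded functions embed $X$ in a product domain, in the manner of Oka, and the
splitting is done by a Laurent series.

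\begin{lemma}
Suppose {\bf B} holds. For each compact set $K$ there is a compact set $K'$ with
the following property. Given a neighbourhood $W$ of $E\cap K'$, there is a
constant $C$ such that, whenever $\delta>0$ and $f$ is an entire function with
$\|f\|_W\le\delta$, some $b\in\B(E)$ satisfies
$$\|b\|_E\le C\delta\qquad\mbox{and}\qquad\|f-b\|_K\le C\delta.$$
\end{lemma}

\begin{proof}
By (i), there is a bounded open set $\Omega$ containing $K$ and
$\widetilde{K\cup E}\setminus E$. Put $K'=\overline\Omega$. We may suppose $W$
is open. For a tuple of functions, $|\cdot|$ denotes the largest modulus of its
entries.

The compact set $K'\setminus W$ misses $\widetilde E=E$. By normalizing
separating functions and taking powers, we find $h=(h_1,\ldots,h_s)$, with
$s\ge1$ and entries in $\B(E)$, such that
\begin{equation}\label{h}
\|h\|_E<1,\qquad |h|>3\mbox{ on }K'\setminus W.
\end{equation}
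The compact set $T=\{z\in K':|h(z)|\ge1\}$ misses $E$, so $T\cap\partial\Omega$
misses $\widetilde{K\cup E}$. In the same way we find $k=(k_1,\ldots,k_t)$, with
entries in $\B(E)$, such that
\begin{equation}\label{k}
\|k\|_{K\cup E}<1,\qquad |k|>3\mbox{ on }T\cap\partial\Omega.
\end{equation}
By (ii), (iii) and compactness, finitely many members of $\B(E)$ form a map
which is injective on $T$ and has injective differential at each point of $T$.
We append small multiples of them to $k$. Then $k$ has this property, and
(\ref{k}) still holds.

For $0\le i\le s$, put $r_i=3-i/s$ and
$$P_i=\{z\in K':|k(z)|\le r_i,\ |h_l(z)|\le r_i\mbox{ for all }l>i\}.$$
Then $P_0\subset W$ and $K\subset P_s$. It is therefore enough to prove the
following claim for each $i=1,\ldots,s$, and to apply it $s$ times, each time
to the remainder left by the previous step.

\smallskip
{\em Claim. There is a constant $C_i$ such that, if $f$ is entire and
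$\|f\|_{P_{i-1}}\le\delta$, then $\|b\|_E\le C_i\delta$ and
$\|f-b\|_{P_i}\le C_i\delta$ for some $b\in\B(E)$.}

\smallskip
Let $\Phi=(k,h_{i+1},\ldots,h_s)$, a map into some $\C^m$. Let
$\Delta\subset\C^m$ be the open polydisc of radius $r_{i-1}$ and $\Delta'$ the
closed polydisc of radius $r_i$, both centred at the origin. In
$\C^m\times\C$, with last coordinate $\lambda$, consider
$$D=\Delta\times\{|\lambda|>1\},\quad D_0=\Delta\times\{1<|\lambda|<2\},\quad
\Sigma=\Delta'\times\{\tfrac54\le|\lambda|\le\tfrac74\}.$$
The set $M=\{z\in K':(\Phi(z),h_i(z))\in D\}$ lies in $T$. By (\ref{k}) it
misses $\partial\Omega$, so it is open in $X$. The map $(\Phi,h_i):M\to D$ is
proper, since the preimage of a compact set is closed in $K'$. It is also an
injective immersion. We may thus regard $M$ as a closed submanifold of the
Stein domain $D$. Notice that $M\cap D_0\subset P_{i-1}$.

We first extend $f|_M$ to a function $F\in\Oh(D)$ with
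\begin{equation}\label{ext}
\|F\|_\Sigma\le c\delta,
\end{equation}
where $c$ does not depend on $f$ or $\delta$. The restriction
$\Oh(D_0)\to\Oh(M\cap D_0)$ is surjective, hence open. So $f|_{M\cap D_0}$ has
an extension $F_0\in\Oh(D_0)$ with $\|F_0\|_\Sigma\le c_0\delta$, for a fixed
constant $c_0$. Let $F_1\in\Oh(D)$ be any extension of $f|_M$. The difference
$F_1-F_0$ vanishes on $M\cap D_0$. By Theorems A and B, near $\Sigma$ it is a
finite sum $\sum a_\nu u_\nu$, where the $u_\nu\in\Oh(D)$ vanish on $M$ and the
$a_\nu$ are holomorphic near $\Sigma$. Each $a_\nu$ can be uniformly
approximated on $\Sigma$ by a polynomial $a_\nu'$ in the coordinates and
$1/\lambda$. If the approximation is close enough, then
$F=F_1-\sum a_\nu'u_\nu$ satisfies (\ref{ext}) with $c=c_0+1$.

Now split the Laurent series of $F$ in $\lambda$ as $F=F^++F^-$, where $F^-$
consists of the negative powers. Then $F^+$ is holomorphic on $\Delta\times\C$.
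Cauchy's formula on the circles $|\lambda|=\frac74$ and $|\lambda|=\frac54$
gives
$$|F^+|\le7c\delta\mbox{ on }\Delta'\times\{|\lambda|\le\tfrac32\},\qquad
|F^-|\le5c\delta\mbox{ on }\Delta'\times\{|\lambda|\ge\tfrac32\}.$$
Choose a polynomial $G$ with $|G-F^+|\le\delta$ on
$\Delta'\times\{|\lambda|\le2+\|h_i\|_{K'}\}$, and put $b=G(\Phi,h_i)$. This is
an entire function. On $E$ we have $|\Phi|<1$ and $|h_i|<1$, so
$\|b\|_E\le(7c+1)\delta$.

Finally, let $z\in P_i$. If $|h_i(z)|\le\frac32$, then $z\in P_{i-1}$, so
$|f(z)|\le\delta$, while $|b(z)|\le(7c+1)\delta$. If $|h_i(z)|>\frac32$, then
$z\in M$, and there $f-b=F^-+(F^+-G)$ has modulus at most $(5c+1)\delta$. The
claim follows, with $C_i=7c+2$.
\end{proof}

For the converse, let $\F$ be either $\Oh(S)$ for an open set $S\supset E$, or
one of $\mathcal{C}(E)$ and $A(E)$, in which case we put $S=E$. Call a point
$x\in X$ {\em exterior} for $\F$ if there is an identity
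$\sum_{i=1}^m h_i\phi_i=1$ on $S$, where $\phi_i\in\F$ and the $h_i$ are entire
functions vanishing at $x$. Part (b) of the next lemma is modelled on the
necessity of bounded hulls for tangential approximation, proved in \cite{MOW}
and \cite{MW}.

\begin{lemma}
Suppose each function in $\F$ is a uniform limit on $E$ of entire functions.
For every compact set $K$ there are a compact set $L\subset S$ and a constant
$C$ with the following properties.
\begin{enumerate}
\item[(a)] If $f\in\F$, $\delta>0$ and $\|f\|_L\le\delta$, then some entire
function $g$ satisfies $\|g\|_K\le C\delta$ and $\|f-g\|_E\le C\delta$.
\item[(b)] Every exterior point in $\widehat{K\cup E}$ lies in
$\widehat{K\cup L}$.
\end{enumerate}
Moreover, $\widehat E$ contains no exterior point.
\end{lemma}

\begin{proof}
Give $\F$ the topology of uniform convergence on compact subsets of $S$. The
space $\F_b=\{f\in\F:\|f\|_E<\infty\}$, with the additional seminorm
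$\|\cdot\|_E$, is also a Fr\'echet space. By hypothesis, the addition map
$\Oh(X)\times\F_b\to\F$ is surjective. So it is open, and this is (a).

Let $x\notin\widehat{K\cup L}$ be exterior, with $\sum h_i\phi_i=1$. Take an
entire function $Q$ with $Q(x)=1$ and $\|Q\|_{K\cup L}\le\frac12$. By (a), there
are entire functions $g_{i,N}$ for which $\|g_{i,N}\|_K$ and
$\|Q^N\phi_i-g_{i,N}\|_E$ tend to $0$ as $N\to\infty$. The entire functions
$$G_N=Q^N-\sum h_ig_{i,N}$$
equal $1$ at $x$ and tend to $0$ uniformly on $K$. On $E$ we have
$G_N=\sum h_i(Q^N\phi_i-g_{i,N})$, which tends to $0$ uniformly on compact
subsets. Hence $x\notin\widehat{K\cup E}$, which proves (b). For the last
assertion, argue in the same way with $1-\sum h_ig_i$, where the $g_i$ are entire
and approximate the $\phi_i$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
{\bf B} {\em implies} {\bf A}. Since $\widehat F\subset\widetilde F$ for every
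closed set $F$, the set $E$ satisfies Arakelian's condition. Given an open set
$U\supset E$, Lemma~1 with $F=E$ and $T=X\setminus U$ provides a Stein
neighbourhood $\{\psi<1\}$ of $E$ inside $U$.

Let $f\in\Oh(U)$ and $\epsilon>0$. Exhaust $X$ by compact sets $K_j$, $j\ge1$,
and let $K_j'$ be given by Lemma~2. Enlarging the $K_j'$, we may suppose that
they are holomorphically convex and form an exhaustion of $X$. As
$\widehat E=E$, the set $E\cap K_j'$ is holomorphically convex. So it has a
compact holomorphically convex neighbourhood $W_j\subset U$. Let $C_j$ be the
constant of Lemma~2 for $K_j$ and the neighbourhood $W_j\cap W_{j+1}$ of
$E\cap K_j'$. Choose positive numbers $\delta_j\to0$ with
$C_j(\delta_j+\delta_{j+1})<2^{-j}\epsilon$. By the Oka-Weil theorem, there are
entire functions $g_j$ with $\|f-g_j\|_{W_j}\le\delta_j$. Lemma~2 gives
$$g_{j+1}-g_j=b_j+v_j,\qquad
\|b_j\|_E<2^{-j}\epsilon,\qquad\|v_j\|_{K_j}<2^{-j}\epsilon,$$
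with $b_j$ and $v_j$ entire. The function $g=g_1+\sum v_j$ is entire. Since
$g_j\to f$ pointwise on $E$, we have $f-g=\sum b_j$ on $E$, and so
$\|f-g\|_E<\epsilon$.

\smallskip
{\bf A} {\em implies} {\bf B}. Let $U$ be a Stein neighbourhood of $E$. Every
point $x\notin U$ is exterior for $\Oh(U)$. Indeed, an embedding of $X$ gives
finitely many entire functions whose only common zero is $x$, and by Theorem~B
they generate the unit ideal of $\Oh(U)$. By Lemma~3, $\widehat E\subset U$. As
$U$ is arbitrary, $\widehat E=E$. If $\widehat{K\cup E}\setminus E$ contained a
sequence leaving every compact set, we could choose $U$ to omit that sequence,
and Lemma~3(b) would confine it to a compact set. Thus $E$ satisfies
Arakelian's condition.

Now let $K$ be compact and $p\notin\widehat{K\cup E}$. By Lemma~1, there is a
continuous plurisubharmonic function $\psi$ with $\psi=0$ on $K\cup E$ and
$\psi(p)\ge1$. Apply Lemma~3(a) to $\F=\Oh(\{\psi<1\})$ and to a compact set
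$K^*$ containing $K$ and a neighbourhood of $p$. We obtain a compact set
$L\subset\{\psi<1\}$. Since $\max_{K\cup L}\psi<\psi(p)$, there is an entire
function $Q$ with $Q(p)=1$ and $\|Q\|_{K\cup L}\le\frac12$. Given an entire
function $u$, Lemma~3(a) yields entire functions $g_N$ with
$\|g_N\|_{K^*}\to0$ and $\|Q^Nu-g_N\|_E\to0$. The functions $b_N=Q^Nu-g_N$
belong to $\B(E)$, and
$$\|b_N\|_{K\cup E}\to0,\qquad b_N(p)\to u(p),\qquad
db_N(p)\to du(p)\ \mbox{ if }u(p)=0.$$
Taking $u=1$ shows that $p\notin\widetilde{K\cup E}$. Hence
$\widetilde{K\cup E}=\widehat{K\cup E}$, which gives (i) and the last sentence
of the theorem. Adjoining a point to a holomorphically convex compact set
leaves it holomorphically convex, so the case $K=\{q\}$ gives (ii). Taking
$K=\emptyset$ and letting $u$ run through a coordinate system centred at $p$
gives (iii).

\smallskip
{\bf B} {\em implies} {\bf C}. Let $x_1,x_2,\ldots$ be the points of the
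discrete set. By (i), there are compact sets $K_j$, possibly empty, such that
$x_j\notin\widetilde{K_j\cup E}$ and any given compact set lies in $K_j$ for all
large $j$. Fix $j$, and take an entire $h$ with $h(x_j)=1>\|h\|_{K_j\cup E}$. By
(ii) and (iii), there are $c_0,\ldots,c_n\in\B(E)$ which vanish to second order
at $x_1,\ldots,x_{j-1}$ and whose $1$-jets at $x_j$ form a basis. Any given
$1$-jet at $x_j$ is realized by a function $b_j=h^N\sum\gamma_ic_i$, with
constants $\gamma_i=O(N)$. For large $N$ we have
$\|b_j\|_{K_j\cup E}<2^{-j}$. Choose the $b_j$ successively, so that
$b_1+\cdots+b_j$ has the prescribed jet at $x_j$. Then $b=\sum b_j$ is the
required function.

\smallskip
{\bf C} {\em implies} {\bf B}. Interpolation at one or two points gives
$\widetilde E=E$, (ii) and (iii). Each function in $\B(E)$ is bounded on
$\widetilde{K\cup E}$. If $\widetilde{K\cup E}\setminus E$ contained a sequence
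leaving every compact set, we could not interpolate unbounded values on it.
\end{proof}

Let us call $E$ a {\em Runge set} if it satisfies the conditions of Theorem~1.
The following stability property is hard to see from {\bf A}.

\begin{corollary}
The intersection of two Runge sets is a Runge set. If $E$ is a Runge set in $X$
and $Y$ is a connected closed complex submanifold of $X$, then $E\cap Y$ is a
Runge set in $Y$.
\end{corollary}

\begin{proof}
Condition {\bf B} passes to $Y$ by restricting functions. Let $E=E_1\cap E_2$.
Then $\B(E)$ contains $\B(E_1)$ and $\B(E_2)$, and
$\widetilde{K\cup E}\subset\widetilde{K\cup E_1}\cap\widetilde{K\cup E_2}$.
This gives (i) and (iii). A point $p\notin E_1$ is separated by $\B(E_1)$ from
the points of $E_1$, by (i), and from all other points, by (ii). The same holds
for $E_2$, which gives (ii).
\end{proof}

Recall that $E$ is a set of {\em tangential approximation} if, given
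$f,\epsilon\in\mathcal{C}(E)$ with $\epsilon$ positive, there is an entire
function $g$ with $|f-g|<\epsilon$ on $E$.

\begin{corollary}
A closed set $E$ is a set of tangential approximation if and only if it
satisfies {\bf B} and each function in $\mathcal{C}(E)$ is a uniform limit of
functions in $\Oh(E)$.
\end{corollary}

\begin{proof}
By Theorem~1, the two conditions give uniform approximation of $\mathcal{C}(E)$
by entire functions. This implies tangential approximation, by an argument of
Arakelian \cite[Proposition~1]{GZ} which is valid on any manifold. Conversely,
every point outside $E$ is exterior for $\mathcal{C}(E)$: take
$\phi_i=\overline{h_i}/\sum|h_l|^2$. So Lemma~3 gives Arakelian's condition,
Lemma~1 gives Stein neighbourhoods, and {\bf A} holds.
\end{proof}

\section{Approximation on Riemann surfaces and on convex sets}

We now turn to two cases in which condition {\bf B} can be simplified. On an
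open Riemann surface every open set is Stein, so the first half of {\bf A} is
automatic. The next theorem says that the only obstruction beyond the
topological one is a failure of separation.

\begin{theorem}
For a closed subset $E$ of an open Riemann surface $X$, the following are
equivalent.
\begin{enumerate}
\item[(a)] Each function in $\Oh(E)$ is a uniform limit on $E$ of entire
functions.
\item[(b)] $E$ satisfies Arakelian's condition, and for any two distinct points
$p,q\notin E$ there is an entire function $h$ with $h(q)=0$ and
$|h(p)|>\|h\|_E$.
\item[(c)] $E$ satisfies Arakelian's condition, and for each $p\notin E$ there
is a meromorphic function on $X$, bounded on $E$, whose only pole is a simple
pole at $p$.
\end{enumerate}
\end{theorem}

Functions with a prescribed pole which are bounded elsewhere also play a central
part in Hayashi's work \cite{Ha} on bounded analytic functions.

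\begin{proof}
By Theorem~1, (a) implies (b) and Arakelian's condition. To get (c) from (a),
take a meromorphic function whose only pole is a simple pole at $p$, and
subtract an entire function which approximates it on $E$.

For the converses, let $\M$ be the algebra of meromorphic functions on $X$ which
are bounded on $E$. Let $\M(L)$ consist of those which have no pole in the set
$L$. Condition (c) obviously implies the following property.

\smallskip
(P) {\em For each $p\notin E$ and each compact set $L$, some $m\in\M$ has a
simple pole at $p$ and no other pole in $L$.}

\smallskip
So does (b), by an argument on orders of vanishing in the style of Royden
\cite{Roy}.

\begin{lemma}
Condition {\rm(b)} implies {\rm(P)}.
\end{lemma}

\begin{proof}
We may suppose $p\in L$. Let $d$ be the least order of vanishing at $p$ of
$f-f(p)$, for non-constant $f\in\M(L)$. Take a function in $\B(E)$ whose modulus
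at $p$ exceeds its supremum on $E$, and add to it, if necessary, a small
multiple of a function attaining the order $d$. We obtain $h\in\M(L)$ such that
$|h(p)|>\|h\|_E$ and $h-h(p)$ vanishes to order exactly $d$ at $p$.

The other zeros of $h-h(p)$ in $L$ are finite in number and lie outside $E$. By
(b), some $k\in\B(E)$ vanishes to high order at each of them, while $k(p)\ne0$.
Then $m=k/(h-h(p))$ belongs to $\M$, and its only pole in $L$ is a pole of order
$d$ at $p$. It remains to see that $d=1$.

If $f\in\M(L)$ vanishes at $p$ to order $ad+r$, with $0\le r<d$, then
$fm^a\in\M(L)$ vanishes there to order $r$. By the minimality of $d$, we have
$r=0$. Choose a local coordinate $t$ with $h-h(p)=t^d$. Subtracting successive
polynomials in $h$, we see that the Taylor series of every $f\in\B(E)$ contains
only powers of $t^d$. Since $\B(E)$ separates the points near $p$, it follows
that $d=1$.
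\end{proof}

From now on we assume (P) and Arakelian's condition. Runge's method of moving
poles gives the next lemma.

\begin{lemma}
Let $K$ be compact. If $f\in\M$ has no pole on $\widehat{K\cup E}$, then $f$ is
a uniform limit on $K\cup E$ of entire functions.
\end{lemma}

\begin{proof}
Let $L\supset K$ be compact, and let $\mathcal{A}$ be the uniform closure of
$\M(L)$ on $K\cup E$. We first show that $f\in\mathcal{A}$. Each of the finitely
many poles of $f$ in $L$ lies in an unbounded component of
$X\setminus(K\cup E)$. Join it to a point outside $L$ by a path which misses
$K\cup E$. Let $L'$ be a compact set whose interior contains $L$ and these
paths.

For $p\in\inte L'\setminus(K\cup E)$, let $m_p$ be a function given by (P) for
$p$ and $L'$. Two choices of $m_p$ differ, after multiplication by a non-zero
constant, by an element of $\M(L)$. So the statement ``$m_p\in\mathcal{A}$''
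depends only on $p$. It is true for $p\notin L$.

Its truth is also locally constant in $p$. Indeed, $m_p$ is injective on a small
disc about $p$, and is bounded, say by $R$, on the rest of $L'\cup E$, which
includes $K\cup E$. For $\zeta\ne p$ close to $p$ we have $|m_p(\zeta)|>R$, and
we may take $m_\zeta=1/(m_p-m_p(\zeta))$. By Runge's theorem on the disc
$|w|\le R$, each of $m_p$ and $m_\zeta$ is a uniform limit on $K\cup E$ of
polynomials in the other.

Following the paths, we find that $m_p\in\mathcal{A}$ for each pole $p$ of $f$ in
$L$. Subtracting from $f$ a suitable polynomial in each of these $m_p$ leaves an
element of $\M(L)$. Hence $f\in\mathcal{A}$.

Now exhaust $X$ by compact sets $K=K_0\subset K_1\subset\cdots$. By Arakelian's
condition, there are compact sets $L_j$ containing $K_j$ and
$\widehat{K_j\cup E}\setminus E$. A function in $\M(L_j)$ has no pole on
$\widehat{K_j\cup E}$. Starting from $f_0=f$, we can therefore choose
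$f_j\in\M(L_j)$ with $\|f_j-f_{j-1}\|_{K_{j-1}\cup E}<2^{-j}\epsilon$. The $f_j$
converge to an entire function which is within $\epsilon$ of $f$ on $K\cup E$.
\end{proof}

We can now verify condition {\bf B}. Let $K$ be compact, $Y=\widehat{K\cup E}$
and $p\notin Y$. The set $Y$ is closed and $Y\setminus E$ is bounded. By (P),
some $m\in\M$ has a simple pole at $p$ and is bounded on $Y$. For a constant $w$
of large modulus, the function $f=wm/(w-m)$ belongs to $\M$ and satisfies
$$\|f\|_Y\le2\|m\|_Y<|w|=|f(p)|,\qquad df(p)\ne0.$$
Let $D$ be a small closed disc about $p$ which misses $Y$ and the poles of $f$.
The hull of $K\cup D\cup E$ is $Y\cup D$. By Lemma~5, we can approximate $f$ on
$K\cup D\cup E$ by an entire function $b$. We thus obtain $b\in\B(E)$ with
$|b(p)|>\|b\|_{K\cup E}$ and $db(p)\ne0$. This proves that
$\widetilde{K\cup E}=\widehat{K\cup E}$, and so (i). The cases $K=\{q\}$ and
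$K=\emptyset$ give (ii) and (iii). Theorem~1 now yields (a).
\end{proof}

The criterion is easily applied to surfaces of Myrberg's type, which are the
source of the known counterexamples \cite{GH}, \cite{S2}.

\begin{example}
Let $\Pi$ be an entire function on $\C$ with infinitely many zeros $a_j$, all
simple and none on the imaginary axis. Let $X=\{(z,w):w^2=\Pi(z)\}$ and
$E=X\cap\{\Re z\ge0\}$. Then $E$ always satisfies Arakelian's condition, and it
is a Runge set if and only if
$$\sum_{\Re a_j>0}\frac{\Re a_j}{1+|a_j|^2}<\infty.$$
\end{example}

\begin{proof}
Since $z$ is proper on $X$, Arakelian's condition is inherited from the
half-plane. Each entire function on $X$ has the form $a(z)+c(z)w$. If it is
bounded on $E$, then $c^2\Pi$ is bounded on the half-plane and vanishes at the
$a_j$. When the series diverges, this forces $c=0$. Then $\B(E)$ does not
separate the two sheets, and (b) fails.

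When the series converges, let $\beta$ be the Blaschke product of the half-plane
with these zeros. The function $\Pi/\beta$ has a holomorphic logarithm near the
closed half-plane. By Arakelian's theorem, some entire function $G(z)$ is within
$1$ of $\frac12\log(\Pi/\beta)$ there. So $we^{-G}\in\B(E)$. Distinct points
$p,q\notin E$ are separated by $b=we^{-G}$ or by $b=e^{-tz}$ for some $t>0$. For
large $N$, the function $h=(b-b(q))e^{-Nz}$ is as required in (b).
\end{proof}

When the series diverges, the same set $E$ shows that Arakelian's condition is
not sufficient in $\C^2$ either. Indeed, the functions $(w^2-\Pi)Q^N$, with $Q$
a polynomial, show that the hull of $K\cup E$ in $\C^2$ lies in
$\widehat K\cup X$. Projecting to the $z$-plane then gives Arakelian's
condition, while (ii) fails. For convex sets with interior, this difficulty
does not arise.

\begin{theorem}
Let $E\ne\C^n$ be a closed convex subset of $\C^n$ with non-empty interior.
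\begin{description}
\item[A] $E$ is a Runge set if and only if it satisfies Arakelian's condition.
\item[B] If each function in $A(E)$ is a uniform limit on $E$ of entire
functions, then $E$ satisfies Arakelian's condition. The converse holds when
$\partial E$ is smooth and strongly convex.
\end{description}
\end{theorem}

Strong convexity means that the second fundamental form is definite at every
point; no uniformity at infinity is assumed. For part {\bf B} we need the
following approximation result.

\begin{proposition}
Let $E$ be the closure of a domain in $\C^n$ with smooth strongly convex
boundary. Then each function in $A(E)$ is a uniform limit on $E$ of functions in
$\Oh(E)$.
\end{proposition}

\begin{proof}
We may suppose $0\in\inte E$. Let $\nu$ be the outer unit normal and put
$\Phi(\zeta,z)=\sum(\zeta_j-z_j)\overline{\nu_j(\zeta)}$. On a bounded domain $D$
with smooth strongly convex boundary, each $f\in A(\overline D)$ is given by the
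Cauchy-Leray formula
$$f(z)=\int_{\partial D}f(\zeta)\,\Phi(\zeta,z)^{-n}\,d\lambda(\zeta),
\qquad z\in D.$$
Here $\lambda$ is a smooth measure whose density at $\zeta$ depends only on the
germ of $\partial D$ at $\zeta$. If $f$ is replaced by $\phi f$, with $\phi$
smooth, the integral still extends continuously to $\overline D$; this is due to
Henkin \cite{He}. By rounding off the intersection of $E$ with a large ball, we
obtain such domains $D\subset E$ which agree with $E$ in any given ball.

We need two remarks on the geometry of $E$. First, if $S\subset\partial E$ is
compact, then $\Re\Phi(\zeta,z)\ge c|z-\zeta|$ for $\zeta\in S$ and $z\in E$
with $|z-\zeta|\ge1$, where $c>0$. This follows by compactness when
$|z-\zeta|=1$, and then by convexity. Second, for each $p\in\partial E$ there is
$c_p>0$ such that
\begin{equation}\label{far}
\Re\Phi(\zeta,p)\ge c_p\quad\mbox{for all }\zeta\in\partial E
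\mbox{ with }|\zeta-p|\ge1.
\end{equation}
To see this, let $q$ be the point of the segment $[p,\zeta]$ at distance
$\frac12$ from $p$. By strict convexity, all such $q$ lie in a compact subset of
$\inte E$. So $\Re\Phi(\zeta,q)$, the distance from $q$ to the real tangent
hyperplane at $\zeta$, has a positive lower bound. Finally,
$\Re\Phi(\zeta,p)\ge\Re\Phi(\zeta,q)$.

Let $f\in A(E)$ and $\epsilon>0$. Take a locally finite smooth partition of
unity $\{\phi_j\}_{j\ge1}$ on $\partial E$, with compact supports $S_j$, and put
$$F_j(z)=\int_{\partial E}\phi_j(\zeta)f(\zeta)\,\Phi(\zeta,z)^{-n}\,
d\lambda(\zeta).$$
This function is holomorphic outside the closed set
$$H_j=\{z:\Phi(\zeta,z)=0\mbox{ for some }\zeta\in S_j\},$$
which meets $E$ only in $S_j$. By Henkin's result, $F_j\in A(E)$. By the first
remark, $F_j$ tends to $0$ at infinity along $E$. We may therefore choose
$s_j<1$ so close to $1$ that $e_j(z)=F_j(s_jz)-F_j(z)$ has modulus less than
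$2^{-j}\epsilon$ on $E$. We may also require that $e_j$ be holomorphic, and
satisfy the same bound, near the compact set
$$\{z:|z|\le j,\ \operatorname{dist}(z,H_j)\ge1/j\}.$$
The function $F=f+\sum e_j$ belongs to $A(E)$ and is within $\epsilon$ of $f$.

We show that $F$ extends holomorphically across each point $p\in\partial E$. Let
$J$ be the finite set of indices $j$ for which $S_j$ meets the closed unit ball
about $p$. For $j\notin J$, (\ref{far}) gives
$\operatorname{dist}(p,H_j)\ge c_p$. So $\sum_{j\notin J}e_j$ converges to a
holomorphic function near $p$. Each $F_j(s_jz)$ is holomorphic near $p$, since
$s_jp\in\inte E$. Finally, for a sufficiently large domain $D$ as above,
$$f(z)-\sum_{j\in J}F_j(z)=\int_{\partial D}
\Big(1-\sum_{j\in J}\phi_j(\zeta)\Big)f(\zeta)\,\Phi(\zeta,z)^{-n}\,
d\lambda(\zeta),\qquad z\in D.$$
The integrand vanishes for $\zeta$ near $p$, and $\Phi(\zeta,p)\ne0$ for
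$\zeta\ne p$. So this function also extends across $p$. The local extensions, on
balls centred in $E$, agree with one another, because two such balls which meet
must meet in $\inte E$. Hence $F\in\Oh(E)$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
We may suppose $0\in\inte E$. Exponentials of linear forms show that
$\widetilde E=E$. A Runge set satisfies Arakelian's condition, by Theorem~1.
Conversely, assume Arakelian's condition.

We first show that $E$ contains no complex line. Otherwise $E+\C v=E$ for some
unit vector $v$. Fix $x\notin E$, and let $\delta\in(0,1)$ be so small that
$\tau x\in E$ for $|\tau|\le\delta$. For $t\in\C$, consider the annulus
$$\tau\mapsto\tau x+t\tau^{-N}v,\qquad\delta\le|\tau|\le2.$$
It passes through $x+tv$, and its inner boundary lies in $E$. For large $N$, its
outer boundary lies in the ball $K=\{|z|\le2|x|+1\}$. So the whole line $x+\C v$
lies in $\widehat{K\cup E}\setminus E$, which is a contradiction.

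The set $E$ is the intersection of the half-spaces $\{\Re\ell\ge-1\}$ which
contain it, where $\ell$ is a complex linear form. Since $E$ contains no complex
line, $n$ of these forms are independent. Taking them as coordinates, we have
$\Re z_j\ge-1$ on $E$ for all $j$. The functions $e^{-tz_j}$, $t>0$, then give
(ii) and (iii).

To obtain (i), let $K$ be a closed ball about the origin and
$x\notin\widehat{K\cup E}$. It suffices to show that
$x\notin\widetilde{K\cup E}$. Lemma~1 gives a continuous plurisubharmonic
function $\psi$ with $\psi=0$ on $K\cup E$ and $\psi(x)\ge1$. Choose $s<1$ so
that $\varphi(z)=\psi(sz)$ satisfies $\varphi(x)>\frac12$. Both $K$ and $E$ are
convex and contain a ball about the origin. Hence $\varphi$ vanishes on the
$\rho$-neighbourhood of $K\cup E$, for some fixed $\rho>0$.

Let $\chi$ be a smooth function, equal to $1$ near $x$, with compact support in
$\{\varphi>\frac12\}$. Apply H\"ormander's theorem \cite[Theorem~4.4.2]{Ho} with
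the weight $2N\varphi+2n\log|z-x|$. It gives a solution of
$\overline\partial u=\overline\partial\chi$ with
$$\int_{\C^n}|u|^2e^{-2N\varphi}|z-x|^{-2n}(1+|z|^2)^{-2}\,dV\le Ce^{-N},$$
where $C$ does not depend on $N$. The finiteness of the integral forces
$u(x)=0$. So $g_N=\chi-u$ is entire and $g_N(x)=1$. The mean value inequality on
balls of radius $\rho$ gives
$$|g_N(z)|\le C'e^{-N/2}(1+|z|)^{n+2},\qquad z\in K\cup E.$$
Choose $t>0$ so that the entire function
$$\sigma(z)=\prod_{j=1}^n\Big(\frac{1-e^{-tz_j}}{z_j}\Big)^{n+2}$$
does not vanish at $x$. Each $\Re z_j$ is bounded below on $K\cup E$, so
$\sigma=O((1+|z|)^{-n-2})$ there. Thus $\|\sigma g_N\|_{K\cup E}\to0$, while
$\sigma g_N$ has the fixed non-zero value $\sigma(x)$ at $x$. Hence
$x\notin\widetilde{K\cup E}$, and part {\bf A} follows from Theorem~1.

For part {\bf B}, notice that each $x\notin E$ is exterior for $A(E)$. Indeed,
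some affine function $h$ vanishes at $x$ and nowhere on $E$, and $1/h\in A(E)$.
So Lemma~3 gives the necessity of Arakelian's condition. The converse follows
from part {\bf A} and Proposition~1.
\end{proof}

\begin{example}
The solid paraboloid
$$E_1=\{\Re z_1\ge(\Im z_1)^2+|z_2|^2+\cdots+|z_n|^2\}$$
and the tube $E_2=\{x+iy\in\C^n:|y|\le1\}$ are Runge sets, and each function in
$A(E_1)$ is a uniform limit of entire functions. On the product of half-planes
$E_3=\{\Re z_1\ge0,\ \Re z_2\ge0\}$ in $\C^2$, some function in $A(E_3)$ is not
such a limit.
\end{example}

\begin{proof}
Write $E_1=\{t\ge|u|^2\}$, with $t\in\R$ and $u\in\R^{2n-1}$. Replace $|u|^2$ by
$2R|u|-R^2$ on $\{|u|\le R\}$. For large $R$ we obtain a closed convex set which
contains $E_1$ and a given compact set, and differs from $E_1$ by a bounded set.
So $E_1$ satisfies Arakelian's condition.

For $E_2$, take a smooth function $\chi\ge0$ on $\R^n$ with compact support and
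small Hessian, which is large on a given ball. Then $|y|^2-1-\chi(x)$ is
plurisubharmonic, and the set where it is at most $0$ serves the same purpose.

For $E_3$, put $\gamma(\zeta)=(\zeta+1)^{-1}+2(\zeta+1)^{-2}$, so that
$\Re\gamma(iy)=(3-y^2)/(1+y^2)^2$. For $\eta>0$, consider the analytic disc
$$\zeta\mapsto\Big(\frac{\zeta}{1+\eta\zeta},\,-\gamma(\zeta)\Big),$$
defined on the closed right half-plane together with $\infty$. Its boundary lies
in $K\cup E_3$, where $K=\{|z_1|\le\sqrt3,\ |z_2|\le3\}$. The image of
$\zeta=1/\eta$ lies outside $E_3$ and has first coordinate $1/(2\eta)$. So
$\widehat{K\cup E_3}\setminus E_3$ is unbounded. All the assertions now follow
from Theorem~3.
\end{proof}

By Corollary~1, if an open Riemann surface is properly embedded in $\C^n$, then
the part of it lying in $E_1$, or in $E_2$, is a Runge set, whatever its genus.

\vspace{10pt}
Two questions are left open. In dimension one, Theorem~2 replaces (i) by
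Arakelian's condition together with $\widetilde E=E$. We do not know whether
this can be done in higher dimensions. Also, Theorem~2 concerns $\Oh(E)$. Its
conditions are therefore necessary for the uniform approximation of $A(E)$, but
we do not claim that they are sufficient on every Riemann surface.

\end{document}
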